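\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Eq}{Eq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fuzzy Conventions: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pęski's selection theorem for network coordination
games with random utility: every fine network has an equilibrium close to the
$RU$-dominant outcome, and on large two-dimensional lattices all equilibria are
close to it. The first claim follows from a one-line covariance inequality
applied to the maximizer of the potential. The second follows by sliding a
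single barrier, defined by a minimization problem, across the lattice. We also
prove his upper bound on the equilibrium set in half a page and under weaker
assumptions.
\end{abstract}

\maketitle

\section{Introduction}

People who gain from acting like their neighbors still differ in their tastes,
and so a convention is seldom followed by everyone. \citet{P21,P25} models this
with a binary coordination game on a network. Each agent draws an independent
threshold and takes the high action when the share of her neighbors who take it
exceeds that threshold. If $P$ is the distribution function of the thresholds,
every fixed point of $P$ is an equilibrium of a continuum population, and there
may be many of them. On a network, the set of equilibrium averages depends on the
geometry. This is so even if the network is \emph{fine}, meaning that no agent
has much weight in any neighborhood.

Pęski's main result singles out one fixed point, the random utility-dominant
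($RU$-dominant) outcome
\[
x^{*}\in\arg\max_{x}\int_{0}^{x}\left(y-P^{-1}(y)\right)dy.
\]
The result has two halves, Theorems 3 and 4 of \citet{P21}. Our purpose is to
prove both simply.
\begin{itemize}
\item Theorem \ref{thm:lattice} says that all equilibria on a large
two-dimensional lattice are close to $x^{*}$. The original proof takes fifteen
lemmas. It builds a contagion wave on a line, bends it into a curved front, and
spreads it over a giant component made of cubes of two sizes. We work on the same
lattice with three short lemmas. The wave is replaced by the minimizer of an
energy on a square, whose shape we never need to know. The giant component is
replaced by a single path.
\item Theorem \ref{thm:always} says that every fine network has an equilibrium
close to $x^{*}$. The original proof controls a capacity along best response
dynamics. We use the fact that the largest maximizer of the potential is
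monotone in the thresholds. The theorem then follows from comparing two
expectations, and the only probabilistic estimate is the variance of one weighted
sum of coin tosses.
\end{itemize}

The remaining difficult result of \citet{P21}, his Theorem 2, confines all
equilibrium averages between the extreme equilibria of the continuum game. We
prove it as Theorem \ref{thm:upper}, without the Hanson--Wright and Sudakov
inequalities and without his assumptions on stability and degrees. We do not
revisit his short argument that unions of complete graphs attain this bound. Two
of the original statements need small corrections. We explain them after the
theorems; they discard only cases in which the conclusion is false.

The model, the theorems and the lattice are Pęski's. So is the plan of starting
from agents with a dominant action and using percolation to get around atypical
regions, which builds on the contagion arguments of \citet{E93} and \citet{M00}.
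The potential is standard \citep{B93,MS96}, and the monotonicity of its maximizer
is a case of \citet{T78}. As we recall it, the journal version \citep{P25}
already obtains the equilibrium of Theorem \ref{thm:always} by maximizing the
potential, using a concentration inequality that is uniform over profiles and a
bound on the ratio of degrees, and it keeps the contagion wave for the lattice.
We have not rechecked those proofs, and our detailed comparisons refer to the
2021 text.

Two ideas are borrowed from other fields. Building a barrier by minimizing an
energy on a large set and then sliding it is a known method for bistable
reaction--diffusion equations; see \citet{BL80}, \citet{BHM09}, \citet{DR18} and,
for nonlocal equations, \citet{BCHV19}. \citet{YJNP14} use a related potential
for deterministic recursions on a line. Our covariance inequality adapts the
usual proof that a monotone Boolean function of $n$ variables has total influence
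at most $\sqrt{n}$ \citep[Section 2.3]{OD14}. The proofs below rely only on
Tarski's fixed point theorem for an interval, the inequalities of Markov and
Hoeffding, and the fact that a finite cluster in the square lattice is bounded by
a circuit.

Section \ref{sec:model} sets up the notation. Sections
\ref{sec:upper}--\ref{sec:always} present the theorems and the ideas behind them,
and Section \ref{sec:discussion} notes two by-products. Complete proofs are in
the appendices.

\section{Model}\label{sec:model}

\subsection{Coordination game in a network}

A network $g$ on agents $i=1,\dots,N$ consists of weights $g_{ij}=g_{ji}\geq0$
with $g_{ii}=0$ and $g_{i}=\sum_{j}g_{ij}>0$. Put $G_{ij}=g_{ij}/g_{i}$, and
measure fineness by $d(g)=\max_{i,j}G_{ij}$. A profile $a\in[0,1]^{N}$ lists the
probabilities of action $1$, so $(Ga)_{i}$ is the average action among the
neighbors of $i$. Functions and inequalities are applied to vectors coordinate by
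coordinate.

Agent $i$ earns $\sum_{j}G_{ij}u(a_{i},a_{j},\varepsilon_{i})$, where $u$ is
strictly supermodular in the two actions and the shocks $\varepsilon_{i}$ are
i.i.d.\ and publicly observed. Her gain from playing $1$ rather than $0$ is thus a
positive multiple of $(Ga)_{i}-\tau_{i}$, for a \emph{threshold} $\tau_{i}$
determined by $\varepsilon_{i}$. We truncate the thresholds to $[-1,2]$, which
changes no best response.

\subsection{Equilibria}

A profile $a$ is an equilibrium if $a_{i}=1$ whenever $\tau_{i}<(Ga)_{i}$ and
$a_{i}=0$ whenever $\tau_{i}>(Ga)_{i}$. Iterating the monotone map
$a\mapsto\one\{\tau\leq Ga\}$ from the all-one profile leads to the largest
equilibrium $\overline{a}$, which is pure. Likewise, there is a smallest
equilibrium $\underline{a}$. Let
\[
\Av(a)=\frac{\sum_{i}g_{i}a_{i}}{\sum_{i}g_{i}},\qquad
\langle a,b\rangle=\Av(ab),
\]
and let $\Eq(g)$ be the random set of values of $\Av(a)$ over all equilibria. We
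write $S\subseteq_{\eta}T$ if each point of $S$ is within $\eta$ of $T$. Because
the weights are symmetric and $2a_{i}a_{j}\leq a_{i}^{2}+a_{j}^{2}$,
\begin{equation}\label{eq:sym}
\langle a,Gb\rangle=\langle Ga,b\rangle,\qquad\Av(Ga)=\Av(a),\qquad
\langle a,Ga\rangle\leq\langle a,a\rangle.
\end{equation}
If $X_{1},\dots,X_{N}\in[-1,1]$ are independent with mean zero, then $(GX)_{i}$
has variance at most $\sum_{j}G_{ij}^{2}\leq d(g)$. Hence
\begin{equation}\label{eq:lln}
\E|(GX)_{i}|\leq\sqrt{d(g)},\qquad\E|\Av(X)|=\E|\Av(GX)|\leq\sqrt{d(g)}.
\end{equation}

\subsection{Continuum best response function}

Let $P(x)=\Prob(\tau_{i}\leq x)$ and $P_{-}(x)=\Prob(\tau_{i}<x)$ for real $x$.
For $y\in(0,1)$, let $P^{-1}(y)=\inf\{x:P(x)\geq y\}$, so that $P^{-1}(y)\leq x$
exactly when $y\leq P(x)$. Without loss of generality,
\[
\tau_{i}=P^{-1}(r_{i}),
\]
where the \emph{ranks} $r_{i}$ are independent and uniform on $(0,1)$.

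Exchanging the names of the two actions replaces $a,\tau,r$ with
$1-a,1-\tau,1-r$, and $P(x)$ with $1-P_{-}(1-x)$. We call this \emph{symmetry}. It
turns upper bounds on $\overline{a}$ into lower bounds on $\underline{a}$.

\section{Upper bound on equilibrium set}\label{sec:upper}

By Tarski's theorem, a nondecreasing map of a compact interval into itself has a
smallest and a largest fixed point. Let $x_{\max}$ be the largest fixed point of
$P$, and let $x_{\min}$ be the smallest fixed point of $P_{-}$.

\begin{thm}\label{thm:upper}
For each $\eta>0$, every network $g$ with sufficiently small $d(g)$ satisfies
\[
\Prob\left(\Eq(g)\subseteq_{\eta}[x_{\min},x_{\max}]\right)\geq1-\eta.
\]
\end{thm}

\citet{P21} takes the smallest fixed point of $P$ as the lower endpoint. It
equals $x_{\min}$ unless the thresholds have an atom at $x_{\min}$, and then his
bound fails. Indeed, on a large complete graph, with probability bounded away
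from zero, at most $(N-1)x_{\min}$ thresholds are strictly below $x_{\min}$. In
that event $\underline{a}\leq\one\{\tau<x_{\min}\}$, and so
$\Av(\underline{a})\leq x_{\min}$.

\subsection{Proof intuition}

Suppose that an agent is unlikely to see a neighborhood average above $x$. Then
almost everybody who plays $1$ has a threshold of at most $x$, so an agent is
unlikely to see an average much above $P(x)$. Repeating this step lowers the
bound from $1$ to $x_{\max}$. No counting of profiles is needed. See Appendix
\ref{app:upper}.

\section{RU-dominant selection}\label{sec:lattice}

\subsection{$RU$-dominant outcome}

An outcome $x^{*}$ is \emph{strictly $RU$-dominant} if it is the only maximizer
on $[0,1]$ of\footnote{How thresholds outside $[0,1]$ are recorded does not affect
the maximizers: in any case the integrand is positive for $0<y<P(0)$ and negative
for $P(1)<y<1$.}
\[
U(x)=\int_{0}^{x}\left(y-P^{-1}(y)\right)dy.
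\]
The loss $L(x)=U(x^{*})-U(x)$ is then continuous, and positive for
$x\neq x^{*}$. By compactness, for each $\gamma>0$ there is a finite
$C_{\gamma}>0$ with
\begin{equation}\label{eq:gap}
|x-x^{*}|\leq\gamma+C_{\gamma}L(x)\qquad\text{for all }x\in[0,1].
\end{equation}
Also $P(x^{*})=x^{*}$, since otherwise moving from $x^{*}$ to $P(x^{*})$ would
raise $U$. The \emph{fuzzy convention} $x^{*}$ is the profile
\[
a^{*}=\one\{\tau\leq x^{*}\}=\one\{r\leq x^{*}\}.
\]
Symmetry replaces $x^{*}$ with $1-x^{*}$ and, almost surely, $a^{*}$ with
$1-a^{*}$.

Call a profile $a$ an \emph{$\eta$-convention} if $\Av|a-a^{*}|\leq\eta$ and
$|\Av(a)-x^{*}|\leq\eta$. By (\ref{eq:lln}),
$\E|\Av(a^{*})-x^{*}|\leq\sqrt{d(g)}$. On fine networks, therefore, it is enough
to show that $\Av|a-a^{*}|$ is small with high probability.

The \emph{$(M,m)$-lattice}, for integers $M>2m$, has the torus $(\Z/M\Z)^{2}$ as
its set of agents. Two distinct agents are linked, with weight $1$, when their
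Euclidean distance is at most $m$.

\begin{thm}\label{thm:lattice}
Let $x^{*}$ be strictly $RU$-dominant, and assume that
\begin{equation}\label{eq:dominant}
\Prob(\tau_{i}<0)>0\text{ if }x^{*}>0,\qquad
\Prob(\tau_{i}>1)>0\text{ if }x^{*}<1.
\end{equation}
For each $\eta>0$, there are $m_{0}$ and $A$ with the following property. If $g$
is the $(M,m)$-lattice with $m\geq m_{0}$ and $M\geq A^{m^{2}}$, then, with
probability at least $1-\eta$, every equilibrium is an $\eta$-convention. In
particular,
\[
\Prob\left(\Eq(g)\subseteq_{\eta}\{x^{*}\}\right)\geq1-\eta.
\]
\end{thm}

Condition (\ref{eq:dominant}) is necessary, whatever the network. If
$\Prob(\tau_{i}>1)=0$, the all-one profile is an equilibrium, and if
$\Prob(\tau_{i}<0)=0$, so is the all-zero profile. Hence the theorem covers every
case in which its conclusion can hold.

The statement in \citet{P21} writes $P(0)>0$ for $\Prob(\tau_{i}<0)>0$ and joins
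the two requirements by ``or'', although its proof uses one of them for each side
of the bound. Read literally, it admits thresholds equal to $-1$ or $0.9$ with
equal probabilities, for which $x^{*}=1/2$ but the all-one profile is always an
equilibrium. We also note that the original proof takes $M\geq A^{m^{6}}$.

\subsection{Proof intuition}

Assign a cutoff $\sigma_{i}$ to each agent, and consider the claim that nobody
with a rank above her cutoff plays $1$. If the claim is true and the ranks are
typical, agent $i$ sees an average of at most about $(G\sigma)_{i}$. We look for a
\emph{barrier}: cutoffs equal to $1$ outside a square, such that every rank above
$\sigma_{i}$ prefers action $0$ against $(G\sigma)_{i}$ by a fixed margin. Moving
the barrier by one site changes $G\sigma$ by at most $1/m$. The margin absorbs
this change, so the claim for one position implies the claim for the next.

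The defining property of a barrier is the first-order condition of a minimization
problem. In that problem, staying away from $x^{*}$ has a cost proportional to the
area of the square, while dropping to $x^{*}$ has a cost proportional to its
perimeter. So the minimizer comes close to $x^{*}$ somewhere.

The claim is trivially true when the square covers agents for whom $0$ is
dominant. From there we slide the barrier, avoiding atypical regions, until its
low point rests on a given agent. Appendix \ref{app:lattice} carries out these
steps.

\section{RU-dominant equilibrium in each network}\label{sec:always}

The second half of the selection result is that no fine network can eliminate
$x^{*}$.

\begin{thm}\label{thm:always}
Let $x^{*}$ be strictly $RU$-dominant. For each $\eta>0$, on every network $g$
with sufficiently small $d(g)$, some equilibrium is an $\eta$-convention with
probability at least $1-\eta$. In particular,
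\[
\Prob\left(\{x^{*}\}\subseteq_{\eta}\Eq(g)\right)\geq1-\eta.
\]
\end{thm}

No restriction is placed on the degrees $g_{i}$, and $P$ may be discontinuous.

\subsection{Proof intuition}

The game has the potential
\begin{equation}\label{eq:V}
V_{r}(a)=\tfrac{1}{2}\langle a,Ga\rangle-\langle\tau,a\rangle.
\end{equation}
If each agent $i$ plays $1$ when her rank is below a fixed cutoff $p_{i}$, the
expected potential is at most $\Av U(p)$, with equality when the cutoffs are all
the same. Among such profiles, $a^{*}$ is the best.

The largest maximizer of the potential is also described by cutoffs, except that
$p_{i}$ depends on the ranks of the other agents. This correlates an agent's
action with those of her neighbors. By monotonicity, the covariance can only grow
if we replace her action with a coin that records whether her rank is below
$1/2$. These coins are independent, so they average out in every neighborhood.
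The computation is in Appendix \ref{app:always}.

\section{Discussion}\label{sec:discussion}

\subsection{Unweighted average}

\citet[Section 7.1]{P21} leaves open whether the upper bound holds for the
unweighted average $\frac{1}{N}\sum_{i}a_{i}$. It does. Take the unweighted
average of (\ref{eq:step}) below, with $x$ slightly above $x_{\max}$. The first
term is close to $x_{\max}$ by right-continuity. As $d(g)\to0$, the other two
vanish in probability, because $N\geq1/d(g)$ and $h_{g}(x)\to0$.

Theorem \ref{thm:lattice} is unaffected by the choice of average, since all
degrees on the lattice are equal. Theorem \ref{thm:always} carries over when the
ratios $g_{i}/g_{j}$ are at most some fixed $w$, because then
$\frac{1}{N}\sum_{i}|a_{i}-a_{i}^{*}|\leq w\Av|a-a^{*}|$.

\subsection{Best response dynamics}

The original proof of Theorem \ref{thm:always} also shows that best response
dynamics started at $a^{*}$ stay close to $a^{*}$. This follows from Lemma
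\ref{lem:main} as well. Let $a^{+}$ be the smallest pure profile with
$a\geq a^{*}$ and $a\geq\one\{\tau\leq Ga\}$. It is nonincreasing in $r$, and it
is reached from $a^{*}$ by single switches that do not lower the potential. So the
lemma applies to $a^{+}$, and likewise to its downward counterpart $a^{-}$. Every
best response path from $a^{*}$ remains between $a^{-}$ and $a^{+}$.

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

By symmetry, it suffices to bound $\Av(\overline{a})$ from above. Put
$\beta=G\overline{a}$ and $h_{g}(x)=\max_{i}\Prob(\beta_{i}>x)$. An agent $j$ who
plays $1$ has $\tau_{j}\leq x$ or $\beta_{j}>x$. With
$X=\one\{\tau\leq x\}-P(x)$, this says that
\begin{equation}\label{eq:step}
\overline{a}\leq P(x)+X+\one\{\beta>x\}.
\end{equation}
Apply $G$ to both sides. By (\ref{eq:lln}) and Markov's inequality,
\begin{equation}\label{eq:h}
h_{g}(y)\leq\frac{\sqrt{d(g)}+h_{g}(x)}{y-P(x)}\qquad\text{for }y>P(x).
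\end{equation}

Let $Z$ be the set of real $x$ such that $h_{g}(x)\to0$ as $d(g)\to0$, uniformly
over networks. It contains $1$ and no negative number, and it contains every $x$
above $z=\inf Z$. By (\ref{eq:h}), $z\leq P(x)$ for all $x>z$, so $z\leq P(z)$ by
right-continuity. Thus $P$ maps $[z,1]$ into itself, and $z\leq x_{\max}$.

It follows that $x=x_{\max}+\eta/2$ belongs to $Z$. Since
$\Av(\overline{a})=\Av(\beta)\leq x+\Av\one\{\beta>x\}$, we get
\[
\Prob\left(\Av(\overline{a})>x_{\max}+\eta\right)\leq2h_{g}(x)/\eta,
\]
which tends to $0$ with $d(g)$.\qed

\section{Proof of Theorem \ref{thm:lattice}}\label{app:lattice}

Every equilibrium satisfies
$|a-a^{*}|\leq(\overline{a}-a^{*})^{+}+(a^{*}-\underline{a})^{+}$. By translation
invariance, the expected average of the first term equals
$\Prob(\overline{a}_{o}=1,\,r_{o}>x^{*})$ for any agent $o$. By symmetry and
Markov's inequality, it suffices to prove that for each $\gamma>0$ there are
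$m_{0}$ and $A$ such that, if $m\geq m_{0}$ and $M\geq A^{m^{2}}$, then
\begin{equation}\label{eq:goal}
\Prob(\overline{a}_{o}=1,\ r_{o}>x^{*})\leq3\gamma\qquad\text{for some agent }o.
\end{equation}
This is trivial if $x^{*}=1$, so by (\ref{eq:dominant}) we may assume $P(1)<1$.
Fix an integer $k\geq5C_{\gamma}/\gamma$. For $m>k$, put
\[
\delta=1/k,\qquad\ell=km,\qquad\Lambda=\{1,\dots,\ell\}^{2}.
\]

Extend the ranks and the equilibrium $\overline{a}$ periodically to $\Z^{2}$.
There, $(Gf)_{i}$ is the mean of $f$ over $i+D$, where
$D=\{j\in\Z^{2}:0<|j|\leq m\}$. The set $D$ has $n\geq2m(m+1)$ points, as it
contains those with $0<|j_{1}|+|j_{2}|\leq m$. It is a union of $2m+2$ horizontal
intervals, and also of $2m+2$ vertical ones. Hence, for $f:\Z^{2}\to[0,1]$,
\begin{equation}\label{eq:lip}
|(Gf)_{i}-(Gf)_{i'}|\leq\frac{2m+2}{n}\leq\frac{1}{m}<\delta
\qquad\text{if }|i-i'|=1.
\end{equation}

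\subsection{Barrier}

\begin{lem}\label{lem:barrier}
There is a nonrandom $\sigma:\Z^{2}\to[0,1]$, equal to $1$ outside $\Lambda$, such
that
\begin{enumerate}
\item[(a)] $P^{-1}(y)\geq(G\sigma)_{i}+3\delta$ whenever $\sigma_{i}<y<1$;
\item[(b)] $\sigma_{o}\leq x^{*}+2\gamma$ for some $o\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the functions $\Z^{2}\to[0,1]$ equal to $1$ outside $\Lambda$, let $\sigma$
minimize
\[
\mathcal{F}(\sigma)=\frac{1}{4}\sum_{i,j\in\Z^{2}}G_{ij}(\sigma_{i}-\sigma_{j})^{2}
+\sum_{i\in\Lambda}\left[L(\sigma_{i})+3\delta(1-\sigma_{i})\right].
\]
A minimizer exists because $\mathcal{F}$ is continuous on $[0,1]^{\Lambda}$. If
$\sigma_{i}<1$, the right derivative in $\sigma_{i}$ is nonnegative:
\[
\left(\sigma_{i}-(G\sigma)_{i}\right)
+\Big(\lim_{y\downarrow\sigma_{i}}P^{-1}(y)-\sigma_{i}\Big)-3\delta\geq0.
\]
Since $P^{-1}$ is nondecreasing, this is (a).

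For (b), compare $\sigma$ with the function equal to $x^{*}$ on $\Lambda$. At most
$4m\ell=4\delta|\Lambda|$ sites of $\Lambda$ have a neighbor outside $\Lambda$,
and each of them adds at most $1/2$ to the first term. So
$\mathcal{F}(\sigma)\leq2\delta|\Lambda|+3\delta|\Lambda|$. All terms of
$\mathcal{F}$ are nonnegative, so $L(\sigma_{o})\leq5\delta$ for some
$o\in\Lambda$. Now apply (\ref{eq:gap}).
\end{proof}

\subsection{Sliding}

For $z\in\Z^{2}$, define the shifted barrier and its cutoff profile by
\[
\sigma_{i}^{z}=\sigma_{i-z},\qquad b_{i}^{z}=\one\{r_{i}\leq\sigma_{i}^{z}\}.
\]
Both equal $1$ outside $z+\Lambda$. Tile the plane with the \emph{blocks}
$\ell v+\Lambda$, $v\in\Z^{2}$. A block $B$ is \emph{good} if
\begin{equation}\label{eq:good}
\sum_{j\in B}G_{ij}\left(b_{j}^{z}-\sigma_{j}^{z}\right)\leq\delta
\qquad\text{for all }i,z\in\Z^{2},
\end{equation}
and \emph{bad} otherwise. It is a \emph{seed} if all its ranks exceed
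$\rho=\max(P(1),1-\delta)<1$. Both properties depend only on the ranks in $B$.
Every seed is good, since $b_{j}^{z}-\sigma_{j}^{z}\leq\delta$ whenever
$r_{j}>1-\delta$. A \emph{good path} is a sequence of good blocks in which
consecutive blocks share a side.

\begin{lem}\label{lem:slide}
If a good path leads from a seed to $\Lambda$, then $\overline{a}\leq b^{0}$.
\end{lem}

\begin{proof}
Move the square $z+\Lambda$ along the path, one site at a time. It always lies
within two consecutive blocks of the path. We show by induction that
$\overline{a}\leq b^{z}$ at each position.

At the start, $z+\Lambda$ is the seed. All thresholds there exceed $1$, so
$\overline{a}=0$ on the seed, and $b^{z}=1$ elsewhere.

Suppose that $\overline{a}\leq b^{z}$, and let $z'$ be the next position. Since
$b^{z}-\sigma^{z}$ vanishes outside two good blocks, (\ref{eq:good}) and
(\ref{eq:lip}) give
\[
G\overline{a}\leq Gb^{z}\leq G\sigma^{z}+2\delta<G\sigma^{z'}+3\delta
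\]
at every site. By Lemma \ref{lem:barrier}(a), an agent with
$r_{i}>\sigma_{i}^{z'}$ has
$\tau_{i}\geq(G\sigma^{z'})_{i}+3\delta>(G\overline{a})_{i}$, so she plays $0$.
Thus $\overline{a}\leq b^{z'}$.
\end{proof}

\subsection{Good path}

\begin{lem}\label{lem:path}
Let $A=2(1-\rho)^{-k^{2}}$. The probability that a good path leads from a seed to
$\Lambda$ tends to $1$ as $m\to\infty$, uniformly over $M\geq A^{m^{2}}$.
\end{lem}

\begin{proof}
Hoeffding's inequality \citep{H63} says that a sum of independent mean-zero
variables, with ranges of lengths $c_{j}$, exceeds $\delta$ with probability at
most $\exp(-2\delta^{2}/\sum_{j}c_{j}^{2})$. The sum in (\ref{eq:good}) is of this
kind, with $\sum_{j}c_{j}^{2}\leq1/n$. It vanishes unless $z+\Lambda$ meets $B$
and $i$ is within distance $m$ of $B$, which leaves at most
$(2\ell)^{2}(3\ell)^{2}$ pairs $(z,i)$. So a block is bad with probability
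\[
q\leq36\ell^{4}e^{-2\delta^{2}n}\leq36k^{4}m^{4}e^{-4m^{2}/k^{2}}\to0.
\]

A block is a seed with probability $s=(1-\rho)^{\ell^{2}}$. Let
$K=\lceil m/s\rceil$, and consider the $(2K+1)\times(2K+1)$ array of blocks
centered at $\Lambda$. For large $m$, its width is at most
$5km^{2}/s\leq2^{m^{2}}/s=A^{m^{2}}\leq M$. So the array fits in the torus and its
blocks are independent. Let $\mathcal{C}$ be the set of blocks joined to $\Lambda$
by good paths within the array.

We bound $\Prob(|\mathcal{C}|\leq K)$ by Peierls' argument. The outer boundary of
a finite side-connected set of blocks is a circuit of block sides that encloses
the set \citep[Chapter 1, Lemma 1]{BR06}. If $1\leq|\mathcal{C}|\leq K$, then
$\mathcal{C}$ does not reach the outermost ring of the array, so the block just
outside each side of this circuit lies in the array and is bad. A circuit with $t$
sides determines at least $t/4$ such blocks. At most $t3^{t}$ circuits with $t$
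sides enclose $\Lambda$: each uses one of the first $t$ vertical sides to the
right of the center of $\Lambda$, and has at most three continuations at every
step. Therefore
\[
\Prob(|\mathcal{C}|\leq K)\leq q+\sum_{t\geq4}t\,3^{t}q^{t/4}\to0.
\]

Finally, condition on which blocks of the array are good. This determines
$\mathcal{C}$. Since seeds are good, the good blocks are seeds independently, each
with probability at least $s$. If $|\mathcal{C}|>K$, the conditional probability
that $\mathcal{C}$ contains no seed is at most $(1-s)^{K}\leq e^{-m}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

By Lemmas \ref{lem:slide} and \ref{lem:path}, if $m$ is large and
$M\geq A^{m^{2}}$, then $\overline{a}\leq b^{0}$ with probability at least
$1-\gamma$. For the agent $o$ of Lemma \ref{lem:barrier}(b),
\[
\Prob(\overline{a}_{o}=1,\ r_{o}>x^{*})
\leq\gamma+\Prob(x^{*}<r_{o}\leq\sigma_{o})\leq3\gamma.
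\]
This is (\ref{eq:goal}).\qed

\section{Proof of Theorem \ref{thm:always}}\label{app:always}

\subsection{Monotonicity}

\begin{lem}\label{lem:mono}
The potential (\ref{eq:V}) has a largest maximizer on $\{0,1\}^{N}$. This
maximizer is an equilibrium, and it is nonincreasing in $r$.
\end{lem}

\begin{proof}
Switching agent $i$ from $0$ to $1$ changes $V_{r}$ by
$g_{i}\left((Ga)_{i}-\tau_{i}\right)/\sum_{j}g_{j}$. So every maximizer is an
equilibrium. This change is nondecreasing in $a$ and nonincreasing in $r$. Let
$r\leq r'$, and let $a$ and $a'$ maximize $V_{r}$ and $V_{r'}$, respectively.
Switching the agents with $a_{i}<a_{i}'$ one at a time, we get
\[
V_{r}(a\vee a')-V_{r}(a)\geq V_{r'}(a')-V_{r'}(a\wedge a')\geq0.
\]
Hence $a\vee a'$ maximizes $V_{r}$. The case $r=r'$ gives a largest maximizer, and
the general case gives its monotonicity.
\end{proof}

\subsection{Main step}

\begin{lem}\label{lem:main}
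Let $a=a(r)$ be a random pure profile that is nonincreasing in $r$ and satisfies
$V_{r}(a)\geq V_{r}(a^{*})$. Then, for each $\gamma>0$,
\[
\E\Av|a-a^{*}|\leq\gamma+C_{\gamma}\sqrt{d(g)}.
\]
\end{lem}

\begin{proof}
Let $p_{i}=\int_{0}^{1}a_{i}(y,r_{-i})\,dy$ be the expected action of $i$ given
the ranks of the others. It is nonincreasing in $r$ and does not depend on
$r_{i}$. By monotonicity, $a_{i}=\one\{r_{i}\leq p_{i}\}$ almost surely, so
\begin{equation}\label{eq:cutoff}
\E[\tau_{i}a_{i}]=\E\int_{0}^{p_{i}}P^{-1}(y)\,dy,\qquad
\E|a_{i}-a_{i}^{*}|=\E|p_{i}-x^{*}|.
\end{equation}

Put $f=G(a+p)$, which is nonincreasing in $r$. Let $f_{i}^{\circ}$ be the value of
$f_{i}$ when $r_{i}$ is replaced by $1/2$. Let $\xi_{i}=1$ if $r_{i}\leq1/2$ and
$\xi_{i}=-1$ otherwise, so that
$|f_{i}-f_{i}^{\circ}|=\xi_{i}(f_{i}-f_{i}^{\circ})$. Given $r_{-i}$, the variables
$a_{i}-p_{i}$ and $\xi_{i}$ have mean zero and $f_{i}^{\circ}$ is constant.
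Therefore
\[
\E[(a_{i}-p_{i})f_{i}]=\E[(a_{i}-p_{i})(f_{i}-f_{i}^{\circ})]
\leq\E|f_{i}-f_{i}^{\circ}|=\E[\xi_{i}f_{i}].
\]
Average over $i$, and use (\ref{eq:sym}) and (\ref{eq:lln}):
\[
\E\left[\langle a,Ga\rangle-\langle p,Gp\rangle\right]=\E\langle a-p,f\rangle
\leq\E\langle\xi,f\rangle=\E\langle G\xi,a+p\rangle\leq2\sqrt{d(g)}.
\]
Together with $\langle p,Gp\rangle\leq\langle p,p\rangle$ and the first identity
in (\ref{eq:cutoff}), this gives
\[
\E V_{r}(a)\leq\E\Av U(p)+\sqrt{d(g)}.
\]
On the other hand, $\E V_{r}(a)\geq\E V_{r}(a^{*})=U(x^{*})$, because the
$a_{i}^{*}=\one\{r_{i}\leq x^{*}\}$ are independent and $g_{ii}=0$. So
$\E\Av L(p)\leq\sqrt{d(g)}$. The claim follows from (\ref{eq:gap}) and the second
identity in (\ref{eq:cutoff}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:always}}

The equilibrium of Lemma \ref{lem:mono} satisfies the hypotheses of Lemma
\ref{lem:main}. Since $\gamma$ is arbitrary, $\E\Av|a-a^{*}|\to0$ as $d(g)\to0$,
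uniformly over networks. By (\ref{eq:lln}), the same is true of
$\E|\Av(a)-x^{*}|$. Markov's inequality completes the proof.\qed

\end{document}
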